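\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Csr}{\ensuremath{\mathrm{C}_r^*}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ew}{\mathcal{E}^w}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fw}{\mathcal{F}_w}
\newcommand{\Iw}{\mathcal{I}_w}
\newcommand{\Uw}{\mathcal{U}_w}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
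\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$\Cs$-algebraic normalisation for $\mathrm{SL}(2)$]{$\Cs$-algebraic normalisation for $\mathrm{SL}(2)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Clare's theorem that a Fourier transform normalises the standard intertwining integral of $\mathrm{SL}(2,F)$, for $F=\R$, $\CC$ or $\HH$, on Hilbert modules. It uses H\"older's inequality, the Plancherel formula and Fourier inversion at one point, and every integral in it converges absolutely. Over $\HH$ the twisted module has to be defined on row vectors. The appendix shows that this correction to the original statement is forced.
\end{abstract}

\maketitle

\section{Introduction: normalisation without kernels}

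The intertwining integrals of A.~W.~Knapp and E.~M.~Stein \cite{KS} become unitary operators between principal series representations after meromorphic continuation and division by a scalar factor. P.~Clare \cite{ClareMod} assembled the principal series into one Hilbert module over the $\Cs$-algebra of a Levi subgroup. In that setting, the scalar factor is replaced by a convolution. For $\mathrm{SL}(2)$, he showed in \cite[Theorem~3.2]{Clare} that the normalised operator is a Fourier transform $\Fw$ on the plane, and that its composition with the standard integral $\Iw$ is the convolution by $l\mapsto e^{-2i\pi\re(l^{-1})}$.

That proof has two laborious steps. Schwartz functions are placed in the module by a truncation argument, and $\Iw\circ\Fw$ is found by writing $\Iw$ in coordinates and composing distribution kernels. The aim of this note is to dispense with both. H\"older's inequality places all of $L^{3/2}\cap L^3$ in the module. As for $\Iw\Fw f(g)$, it is the integral of the Fourier transform of a Schwartz function $u$ on $F$, so it equals $u(0)$, and $u(0)$ is the required convolution.

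The result is Theorem~\ref{thm}. Over $\R$ and $\CC$ it is exactly Clare's theorem. Over $\HH$ the printed statement is false, because $\Fw$ does not commute with the linear action of $\mathrm{SL}(2,\HH)$. We keep the target module, the operator and the normalising function of \cite{Clare}, and give the source the only actions for which $\Fw$ is equivariant. One argument then covers the three cases.

Section~\ref{UPS} sets up the two modules, and Proposition~\ref{holder} provides the functions in them that we need. Section~\ref{Int} contains the theorem, its proof and a comparison with earlier work. The quaternionic correction is discussed in the appendix, on which the proof does not rely.

\section{The universal principal series on columns and rows}\label{UPS}

\subsection{Notations}

Let $F$ be $\R$, $\CC$ or $\HH$, with real dimension $d$, Euclidean norm $|\cdot|$ and Lebesgue measure $dt$. The group $L=F^\times$ has Haar measure $d^\times l=|l|^{-d}\,dl$, which is invariant under inversion. We put
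\[\psi(t)=e^{-2i\pi\re(t)},\qquad\text{so that}\quad\psi(st)=\psi(ts)\quad\text{for all }s,t\in F.\]
Let $X$ be the space of columns and $Y$ the space of rows with two entries in $F$, both with Lebesgue measure. Inner products are antilinear in the first variable.

We use the following classical facts \cite[Ch.~I]{SW}. The Fourier transform $\hat u(b)=\int e^{-2i\pi a\cdot b}u(a)\,da$ is a bijection of the Schwartz space $\Sch(\R^n)$, it preserves the $L^2$ inner product (Plancherel), and $\int\hat u=u(0)$ (inversion at the origin). They apply to the kernels $\psi(st)$ on $F\times F$ and $\psi(\xi x)$ on $Y\times X$, since $\re(st)$ and $\re(\xi x)$ are Euclidean scalar products up to changing the signs of some coordinates of $s$ and $\xi$.

\subsection{The group}

The group $G=\mathrm{SL}(2,F)$ acts on $X$ by $x\mapsto gx$ with real determinant $1$. The same is true of the transposed map $\xi\mapsto\xi g$ on $Y$. Let $N$ and $\bar N$ be the upper and lower unipotent subgroups, and write
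\[\bar n_t=\mat{1}{0}{t}{1},\qquad w=\mat{0}{-1}{1}{0},\qquad c(g)=g\col{1}{0},\qquad r(g)=(0,1)\,g^{-1}.\]
Both $c$ and $r$ are right $N$-invariant. Through them, functions on $X\setminus\{0\}$ and on $Y\setminus\{0\}$ are regarded as functions on $G/N$.

\subsection{The two Hilbert modules}\label{modules}

\subsubsection{Construction}

For $g\in G$ and $l\in L$, the formulas
\begin{equation}\label{act}
(g.h.l)(x)=|l|^{-d}\,h(g^{-1}xl^{-1}),\qquad (g.f.l)(\xi)=|l|^{d}\,f(l\xi g)
\end{equation}
define commuting unitary actions on $L^2(X)$ and on $L^2(Y)$, with $G$ on the left and $L$ on the right. On either space we consider the matrix coefficient
\begin{equation}\label{scal}
\scal{f_1}{f_2}(l)=\scal{f_1.l}{f_2}_{L^2},
\end{equation}
which is a continuous function on $L$.

\begin{definition}
The Hilbert $\Cs(L)$-modules $\E$ and $\Ew$ are the completions of $C_c(X\setminus\{0\})$ and $C_c(Y\setminus\{0\})$ respectively, for the inner product \eqref{scal}.
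\end{definition}

The action of $G$ preserves \eqref{scal}. Its integrated form is the left action of $\Csr(G)$ on these modules (see \cite{ClareMod} for the general construction).

\subsubsection{Comparison with the original notation}\label{dico}

In \cite{Clare}, $\E$ is defined as above, but $\Ew$ is written on columns. One passes from columns to rows by
\[y\longmapsto y^\flat={}^t(wy)=(-y_2,y_1).\]
If $F$ is commutative, then $y^\flat x=\det[\,y\,|\,x\,]$, whence $(gyl)^\flat=l\,y^\flat g^{-1}$ and $c(g)^\flat=r(g)$. So $\Ew$ is $\E$, with the same action of $G$ and the same underlying functions on $G/N$, and with the module structure twisted by $l\mapsto l^{-1}$. This is the definition in \cite{Clare}. For $F=\HH$, see the appendix.

\subsubsection{Functions in the modules}

For $V=X$ or $Y$, let $\B(V)=L^{3/2}(V)\cap L^3(V)$, with norm $\|f\|_\B=\|f\|_{3/2}+\|f\|_3$. We have $\Sch(V)\subset\B(V)\subset L^2(V)$. Since both exponents are finite, $C_c^\infty(V\setminus\{0\})$ is dense in $\B(V)$.

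\begin{proposition}\label{holder}
The inclusions of compactly supported functions extend to continuous $G$-equivariant injections $\B(X)\to\E$ and $\B(Y)\to\Ew$, and inner products are still given by \eqref{scal}. In particular, $\Sch(X)$ and $\Sch(Y)$ are dense subspaces of $\E$ and $\Ew$.
\end{proposition}

\begin{proof}
By \eqref{act}, the action of $l$ multiplies one of the norms $\|\cdot\|_{3/2}$, $\|\cdot\|_3$ by $|l|^{d/3}$ and the other by $|l|^{-d/3}$. The two exponents are conjugate, so H\"older's inequality gives
\[|\scal{f_1}{f_2}(l)|\leq\min\left(|l|,|l|^{-1}\right)^{d/3}\|f_1\|_\B\|f_2\|_\B.\]
The right-hand side is integrable for $d^\times l$. Thus \eqref{scal} is a bounded sesquilinear map from $\B(V)\times\B(V)$ to $L^1(L)\subset\Cs(L)$. The inclusions therefore extend by density, and so do \eqref{scal} and the equivariance, $G$ acting isometrically on both sides. Injectivity follows from $\scal{f}{f}(1)=\|f\|_2^2$.
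\end{proof}

\section{Normalised intertwiners}\label{Int}

\subsection{The standard integral}

The standard intertwining integral of a function $h$ on $G/N$ is $\Iw h(g)=\int_{\bar N}h(gw\bar n)\,d\bar n$. The first column of $w\bar n_{-t}$ is $\col{t}{1}$, so for $h\in\Sch(X)$,
\begin{equation}\label{Iw}
\Iw h(g)=\int_F h\left(g\col{t}{1}\right)dt.
\end{equation}
This integral converges absolutely, and locally uniformly in $g$.

\subsection{The notion of normalisation}

The right convolution of a function $f$ on $Y$ by a function $\gamma$ on $L$ is
\begin{equation}\label{conv}
(f*\gamma)(\xi)=\int_L f(l^{-1}\xi)\,\gamma(l)\,|l|^{-d}\,d^\times l\qquad(\xi\neq0).
\end{equation}
This is the formula for $f.\gamma$ in \cite{Clare}, and for $C_\gamma(f)$ in \cite{ClareDeg}, written on rows.

\begin{definition}[{\cite[Definition~3.1]{Clare}}]\label{normal}
A map $\Uw:\Ew\to\E$ \emph{normalises} $\Iw$, with continuous normalising function $\gamma:L\to\CC$, if:
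\begin{enumerate}[(i)]
\item it is $\Cs(L)$-linear, preserves inner products and commutes with $\Csr(G)$;
\item $\Iw\Uw f=f*\gamma$ on $G/N$, for all $f$ in a dense subspace of functions in $\Ew$.
\end{enumerate}
\end{definition}

\subsection{Main result}

Consider the Fourier transform
\[\Fw:\Sch(Y)\longrightarrow\Sch(X),\qquad\Fw f(x)=\int_Y\psi(\xi x)f(\xi)\,d\xi.\]
For each of the three fields, $\re(y^\flat x)$ is the Euclidean scalar product of $wy$ and $\bar x$. Under $\xi=y^\flat$, this is therefore the operator $\Fw$ of \cite{Clare}.

\begin{theorem}\label{thm}
The transform $\Fw$ extends to a unitary $\Uw:\Ew\to\E$ which normalises $\Iw$, with normalising function
\[\gamma(l)=e^{-2i\pi\re\left(l^{-1}\right)}.\]
The identity $\Iw\Uw f=f*\gamma$ holds at every point of $G/N$, for every $f\in\Sch(Y)$.
\end{theorem}

\begin{proof}
Let $f\in\Sch(Y)$. The substitution $\eta=l\xi g$ and the relation $\psi(st)=\psi(ts)$ give
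\begin{equation}\label{equiv}
\Fw(g.f.l)(x)=|l|^{-d}\int_Y\psi\left(\eta g^{-1}xl^{-1}\right)f(\eta)\,d\eta=\left(g.(\Fw f).l\right)(x).
\end{equation}
Being $L$-equivariant and unitary for the $L^2$ inner products, $\Fw$ preserves the matrix coefficients \eqref{scal}. By Proposition~\ref{holder} it is a bijection between dense subspaces of $\Ew$ and $\E$, so it extends to a linear bijection $\Uw$ preserving inner products. Such a map has an adjoint, namely its inverse, and is therefore $\Cs(L)$-linear. By \eqref{equiv} it commutes with $G$, hence with $\Csr(G)$. This proves (i).

Now fix $g\in G$ and define $u\in\Sch(F)$ by
\[u(s)=\int_F\psi(\lambda)\,f\left((s,\lambda)g^{-1}\right)d\lambda.\]
By \eqref{equiv} applied to $g^{-1}$,
\[\Fw f\left(g\col{t}{1}\right)=\int_F\int_F\psi(st+\lambda)\,f\left((s,\lambda)g^{-1}\right)d\lambda\,ds=\int_F\psi(st)\,u(s)\,ds.\]
Integrate over $t$. By \eqref{Iw} and Fourier inversion at the origin,
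\begin{equation}\label{slice}
\Iw\Fw f(g)=u(0)=\int_F\psi(\lambda)\,f\left(\lambda\,r(g)\right)d\lambda.
\end{equation}
With $\lambda=l^{-1}$ and $d\lambda=|l|^{-d}\,d^\times l$, the last integral is $(f*\gamma)(r(g))$. This proves~(ii).
\end{proof}

\begin{remark}
The last display of the proof in the arXiv version of \cite{Clare} has $d^\times\lambda$ where \eqref{slice} has $d\lambda$. With $d^\times\lambda$ the integral diverges whenever $f(0)\neq0$. The additive measure is the one that matches \eqref{conv} and the function $\gamma$ stated there. As a check, for $f(\xi)=e^{-\pi\|\xi\|^2}$ and $g=1$ both ends of \eqref{slice} equal $e^{-\pi}$.
\end{remark}

The theorem is due to Clare \cite{Clare}, as is the use of the Plancherel formula in (i). Proposition~\ref{holder} modifies his estimate for the exponents $1$ and $\infty$. With finite exponents, ordinary density replaces his sequence of truncations, and the compatibility with $G$ comes with it. Pairing rows with columns is taken from his later paper \cite{ClareDeg}, which treats $\mathrm{SL}(n+1)$ over commutative local fields and obtains, again with Dirac kernels, the companion identity $\mathcal{I}\circ C_\gamma=\mathcal{U}$. The Fourier transform as an action of the Weyl group on $L^2(G/N)$ goes back to I.~M.~Gelfand and M.~I.~Graev; see \cite{BK}. Finally, \eqref{slice} is a form of the classical projection-slice theorem for the Radon transform \cite[Ch.~I]{Helgason}. Y.~Sakellaridis \cite{Sak} uses that relation between Fourier and Radon transforms on a symplectic plane to compare the two intertwiners of $\mathrm{SL}(2)$ through Tate's $\gamma$-factor. Apart from the quaternionic correction, what we claim is the shorter route: it needs no truncation, no section of $G\to G/N$ and no distribution.

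\section{Appendix: the quaternionic case}

Here $F=\HH$, with units $\mathbf{i},\mathbf{j},\mathbf{k}$.

\subsection{The correction is forced}

In \cite{Clare}, $G$ acts on both modules by $f\mapsto f(g^{-1}\cdot)$, with $f$ a function on columns. If $\Fw$ commuted with this action, a comparison of its continuous kernel with the translated one would show that the real bilinear form
\[\beta(y,x)=\re(y^\flat x)=\re(y_1x_2-y_2x_1)\]
is $G$-invariant. Take $g=\mat{1}{\mathbf{i}}{0}{1}$, $y=\col{0}{\mathbf{j}}$ and $x=\col{0}{\mathbf{k}}$. Then $gy=\col{\mathbf{k}}{\mathbf{j}}$ and $gx=\col{-\mathbf{j}}{\mathbf{k}}$, so
\[\beta(y,x)=0\qquad\text{and}\qquad\beta(gy,gx)=\re(\mathbf{k}^2+\mathbf{j}^2)=-2.\]
The printed statement thus fails over $\HH$. Its proof uses the identity $wgw^{-1}={}^tg^{-1}$ and treats $l\mapsto l^{-1}$ as an automorphism of $L$, and both require commutativity.

On the other hand, $\Fw$ is a bijection of Schwartz spaces. Once $\E$ is fixed, there is only one action of $G$, one action of $L$ and one inner product on the source for which $\Fw$ is an equivariant isometry. By Theorem~\ref{thm}, they are those of Paragraph~\ref{modules}.

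\subsection{Rows and the Weyl element}

The full Levi subgroup of $\mathrm{SL}(2,\HH)$ is $\{\diag(a,b):|a||b|=1\}$. It has two compact normal subgroups
\[M_1=\{\diag(a,1):|a|=1\},\qquad M_2=\{\diag(1,b):|b|=1\},\]
which are exchanged by $w$, and $L=\HH^\times$ is its quotient by $M_2$. The maps $c$ and $r$ identify $X\setminus\{0\}$ with $G/M_2N$ and $Y\setminus\{0\}$ with $G/M_1N$. For $m=\diag(a,b)$ we have
\[c(gm)=c(g)\,a\qquad\text{and}\qquad r(g\,w^{-1}mw)=a^{-1}r(g).\]
Hence $\E$ is the $M_2$-fixed summand of the module $\E(G/N)$ of \cite{ClareMod}, and our $\Ew$ is the $M_2$-fixed summand of the twist of $\E(G/N)$ by $w$. Twisting by the Weyl element therefore does lead to rows. The other summands of $\E(G/N)$ are not part of the module defined in \cite{Clare}, and we make no assertion about them.

\end{document}
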